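\documentclass[11pt]{article}
\usepackage{mathtools,parskip,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\xhdr}[1]{{\bf #1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Comparison-Based Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People who cannot put a price on a route or an assignment can often still say which of two they prefer. If the underlying cost is linear, then polynomially many such comparisons identify the best solution of any combinatorial problem, but the known general method can take exponential time. We ask whether polynomial time suffices whenever the problem is easy to solve with known costs. The answer is no: we construct a problem that can be solved in polynomial time for every explicit cost vector, and that is NP-hard to solve from comparisons. In a black-box model the lower bound is unconditional and exponential in $n^{1/4}$, for $n$ elements. Approximation behaves differently. Whenever explicit linear costs can be optimized efficiently, comparisons yield a solution within $\eps$ times the range of the costs in time quasi-polynomial in $n/\eps$, and no black-box method does this in polynomial time. As a consequence, linear programs in standard form over the unit cube with integral vertices can be solved exactly from comparisons in quasi-polynomial time. Both the algorithms and the lower bounds are built from solutions that can never be chosen, which resemble the anchors used in the study of comparison-based choice.
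\end{abstract}

\section{Introduction}

Many systems assemble a complicated object on behalf of a person: an itinerary, a schedule, an assignment of staff to tasks. There are exponentially many candidates, and combinatorial optimization tells us how to find the best one once each component has a numerical cost. Those numbers are frequently the part we lack. A person who is shown two complete itineraries can pick one, but may have no way of reporting what a layover costs them.

It is natural to hope that the two difficulties can be handled separately. One module would know how to optimize, another would know what to ask, and any efficient optimizer could be plugged in to give an efficient comparison-based algorithm. With numerical answers this works. The optimizer finds an affine basis of the solutions \cite{gls}, and the costs of these few solutions determine all the others. In this paper we determine whether it works with comparisons.

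\xhdr{Optimizing from comparisons}
We use the model of Cohen-Addad et al.~\cite{cohenaddad}, which we set up in three parts.

{\em (1) Solutions and costs.}
There is a ground set of $n$ elements and a non-empty family $\F \subseteq \{0,1\}^n$ of {\em solutions}. We identify sets with their indicator vectors. A hidden vector $w \in \R^n$ gives each solution $x$ the cost $w \cdot x$. The {\em range} of $\F$ is the difference between its largest and smallest costs. A solution is {\em $\eps$-optimal} if its cost exceeds the minimum by at most $\eps$ times the range.

{\em (2) Comparisons.}
Our only access to $w$ is to present two solutions $x,y \in \F$ and learn whether $w \cdot x$ is less than, equal to, or greater than $w \cdot y$. A query that mentions a set outside $\F$ is rejected.

{\em (3) Optimizers.}
An {\em optimizer} for $\F$ takes an explicit vector $c \in \mathbb Q^n$, with entries of either sign, and returns a solution minimizing $c \cdot x$. A {\em black-box} algorithm interacts with the instance only through comparisons and calls to an optimizer, and we count both as queries.

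Cohen-Addad et al.\ show that $\tilde O(n^2)$ comparisons suffice to find an optimal solution in every family, building on the inference dimension of Kane, Lovett, Moran and Zhang \cite{klmz,klm}. This algorithm may take exponential time. They also give efficient algorithms for particular families, including matroid bases, matroid intersections, shortest paths, and minimum cuts in simple graphs, as well as bounds for small integer costs. Fox and Woodruff \cite{fox} treat symmetric submodular functions, which include the cut functions of weighted undirected graphs, and Barat et al.~\cite{barat} study packing programs with comparison oracles. For an NP-hard family there is of course no hope of an efficient algorithm. What has remained open, to our knowledge, is whether this is the only obstacle: {\em does a polynomial-time optimizer always yield a polynomial-time comparison-based algorithm?}

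\xhdr{Ineligible solutions as anchors}
Our terminology comes from work of Kleinberg, Mullainathan and Ugander on learning choice functions \cite{kmu}. They observe that alternatives that can never be chosen are useful. Their algorithm finds such {\em ineligible} alternatives by repeatedly discarding the chosen member of a set. It then pads later queries with them as {\em anchors}, so that a choice from a large set collapses to a simple comparison.

Ineligible solutions appear on both sides of our problem. For lower bounds, we pad a family with ineligible solutions, arranged so that a call to the optimizer collapses to a test of a few guesses, while comparisons among the anchors say nothing about which guess to make. For algorithms, we keep a sorted list of solutions, of which only the first is a candidate for the answer. The others are anchors that restrict the shape of the hidden cost function. Finally, a discard rule in the spirit of theirs turns approximate solutions into exact ones.

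\xhdr{The present work: The computational cost of comparisons}
We first answer the question above in the negative. We construct families with a polynomial-time optimizer for which finding an optimal solution from comparisons is NP-hard. For black-box algorithms, the same construction gives an unconditional lower bound of $2^{\Omega(n^{1/4})}$ queries.

We then consider approximation. We give a deterministic black-box algorithm that finds an $\eps$-optimal solution in every family. It uses $\mathrm{poly}(n/\eps)$ comparisons and time $\exp(O(\log^3 (n/\eps) \log^2 (2/\eps)))$, and it makes no assumption about the magnitude or precision of $w$. When $\F$ is the vertex set of a polytope $\{x \in [0,1]^n : Ax=b\}$, discarding converts it into an exact algorithm with quasi-polynomial running time.

Finally, we show that quasi-polynomial time is the right scale for approximation: a black-box algorithm needs $n^{\Omega(\log n)}$ queries when $\eps = 1/n$.

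\section{Exact optimization}

To make comparisons useless, we would like to hide one good solution among many ineligible ones. The difficulty is that an optimizer is a powerful search tool. Every point of $\{0,1\}^n$ is the unique optimum of some cost vector, and an optimizer can list the solutions with polynomial delay, so the hiding place must be exponentially large. We begin with a padding construction that takes care of this, and that lets us work with short integer vectors from then on.

\xhdr{Padding with anchors}
Fix integers $D \ge 2$ and $d,\Delta \ge 1$. We are given a non-empty set $O \subseteq \{-\Delta,\ldots,\Delta\}^D$ of {\em anchor types}, and a vector $z_\xi$ in the same box for each string $\xi \in \{-1,1\}^d$.

The ground set has $D$ {\em blocks}. Each block consists of $2d$ {\em groups} of $5\Delta$ elements, indexed by pairs $(j,\sigma) \in [d] \times \{-1,1\}$, together with $2\Delta$ {\em spare} elements. Writing $b = 5d\Delta + \Delta$, a block has $2b$ elements, and $n = 2bD$. A set has {\em type} $y \in \mathbb Z^D$ if it contains $b + y_i$ elements of block $i$ for every $i$.

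The {\em anchors} are all the sets whose type lies in $O$. For each string $\xi$ we also define one {\em special} set $Z_\xi$, of type $z_\xi$. In block $i$, it contains the groups $(j,\xi_j)$ for $j \in [d]$ and the first $\Delta + (z_\xi)_i$ spare elements.

We say that a cost vector $c \in \R^n$ {\em exposes} $\xi$ if $Z_\xi$ is strictly cheaper under $c$ than every anchor. We say that $\theta \in \R^D$ {\em favors} $\xi$ if $\theta \cdot z_\xi < \theta \cdot y$ for all $y \in O$. These two notions nearly coincide.

\begin{proposition}
\label{p:pad}
Given $c \in \mathbb Q^n$, we can compute in polynomial time a vector $\theta \in \mathbb Q^D$ and a list of $D$ strings, such that every string exposed by $c$ is on the list or is favored by $\theta$.
\end{proposition}

\begin{proof}
Consider block $i$, with costs $c_{(1)} \le \cdots \le c_{(2b)}$. Let $L_i$ consist of its first $b$ elements in this order, and put
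\[
\theta_i = c_{(b)}, \qquad \rho_i^- = \theta_i - c_{(b-\Delta+1)}, \qquad \rho_i^+ = c_{(b+\Delta)} - \theta_i .
\]
Every subset $S$ of the block with $b+y_i$ elements satisfies
\[
c(S) = c(L_i) + \theta_i y_i + \sum_{e \in S \triangle L_i} |c_e - \theta_i| .
\]
We call the last sum the {\em excess} of $S$. If $|y_i| \le \Delta$, then the cheapest subset of this size has excess at most $\Delta(\rho_i^- + \rho_i^+)$.

Now let $S$ be the part of $Z_\xi$ in block $i$. Suppose first that $|S \triangle L_i| < 5\Delta$. Then for each $j$, the set $L_i$ contains strictly more elements of group $(j,\xi_j)$ than of group $(j,-\xi_j)$, so $\xi$ can be read off from $L_i$. Our list consists of the $D$ strings read off in this way, with ties broken arbitrarily.

Suppose instead that $|S \triangle L_i| \ge 5\Delta$. The sizes of $S \setminus L_i$ and $L_i \setminus S$ differ by at most $\Delta$, so both are at least $2\Delta$. Hence $S \setminus L_i$ has at least $\Delta$ elements of rank at least $b+\Delta$, and $L_i \setminus S$ has at least $\Delta$ elements of rank at most $b-\Delta+1$. The excess of $S$ is therefore at least $\Delta(\rho_i^- + \rho_i^+)$.

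Let $C = \sum_i \big(c(L_i) + \Delta(\rho_i^- + \rho_i^+)\big)$. If $\xi$ is not on the list, then the second case holds in every block, and $c(Z_\xi) \ge C + \theta \cdot z_\xi$. For each $y \in O$, some anchor costs at most $C + \theta \cdot y$. So if $c$ exposes $\xi$, then $\theta$ favors $\xi$.
\end{proof}

Our hidden costs will be constant on blocks. A vector $\omega \in \R^D$ assigns the cost $\omega_i$ to every element of block $i$, so that a set of type $y$ costs $\omega \cdot y$ plus a constant. Suppose that we have a vector $\omega_\xi$ for each string $\xi$. We say that the anchors are {\em silent} if, for all $y,y' \in O$, the sign of $\omega_\xi \cdot (y-y')$ does not depend on $\xi$.

\begin{proposition}
\label{p:box}
Suppose that the anchors are silent. Let $\Xi$ be a set of strings of which no $\theta$ favors more than an $\alpha$ fraction. Draw $\xi$ uniformly from $\Xi$, let $\F$ consist of the anchors and $Z_\xi$, and let the hidden costs be $\omega_\xi$. There is an optimizer for which any black-box algorithm making $q$ queries outputs $Z_\xi$ with probability at most $(q+1)(\alpha + D/|\Xi|)$.
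\end{proposition}

\begin{proof}
The optimizer returns $Z_\xi$ if $\xi$ is exposed, and otherwise returns a cheapest anchor chosen by a fixed rule. Fix the algorithm's random choices, and run it on the family containing only the anchors. By silence, this run does not depend on $\xi$. The true run is identical unless this run exposes $\xi$ or mentions $Z_\xi$ in a comparison. By Proposition~\ref{p:pad}, one call to the optimizer exposes at most $\alpha|\Xi| + D$ strings of $\Xi$. A comparison mentions at most $2 \le D$ special sets, and the output is at most one more.
\end{proof}

\xhdr{Hiding a satisfying assignment}
We can now state our first main result.

\begin{theorem}
\label{t:hard}
For every CNF formula $\phi$ in $d \ge 2$ variables there is a family $\F_\phi$ on $n = \Theta(d^4)$ elements, with the following properties.
\begin{enumerate}
\item[(a)] Given $\phi$ and any $c \in \mathbb Q^n$, a solution minimizing $c \cdot x$ over $\F_\phi$ can be found in polynomial time.
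\item[(b)] If a polynomial-time algorithm, given $\phi$, finds an optimal solution in $\F_\phi$ from comparisons, then $\mathrm P = \mathrm{NP}$. If a randomized one does so with probability $2/3$, then $\mathrm{RP} = \mathrm{NP}$.
\end{enumerate}
Moreover, a randomized black-box algorithm that finds an optimal solution with probability $2/3$ in every family needs $2^{\Omega(n^{1/4})}$ queries for infinitely many $n$. Both lower bounds hold for hidden integer costs of polynomial bit length.
\end{theorem}

The strategy is to give each bit $\xi_j$ two anchor types, one of which is nearly canceled by the hidden costs. The special set collects all $d$ cancellations, which makes it just cheap enough to win. Each anchor type lives on its own scale, so a cancellation never changes the order of the anchors. Further anchor types, of cost zero, link the scales together and prevent an optimizer from treating them separately.

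\begin{proof}
Let $B = \Delta = 4d$. The coordinates are pairs $(j,t)$ with $0 \le j \le d$ and $0 \le t \le 2d$, and we write $e_{j,t}$ for the unit vectors. Thus $D = (d+1)(2d+1)$ and $n = \Theta(d^4)$. Put $t(j,1) = 2j-1$ and $t(j,-1) = 2j$. The set $O$ consists of $0$ and the vectors
\begin{align*}
a_{j,\sigma} &= e_{0,t(j,\sigma)} - \sigma\, e_{j,t(j,\sigma)} && (1 \le j \le d,\ \sigma = \pm 1), \\
\pm \ell_{j,t} &= \pm (e_{j,t+1} - B e_{j,t}) && (0 \le j \le d,\ 0 \le t < 2d).
\end{align*}
The special types and the hidden costs are
\[
z_\xi = (d-1) e_{0,0} - \sum_{j=1}^d \xi_j e_{j,0}, \qquad
(\omega_\xi)_{j,t} =
\begin{cases}
(2d-1) B^t & \text{if } j = 0, \\
(2d-2)\, \xi_j B^t & \text{if } j \ge 1.
\end{cases}
\]

\xhdr{Step 1: The anchors are silent and ineligible}
We have $\omega_\xi \cdot \ell_{j,t} = 0$. For $t = t(j,\sigma)$, the value $\omega_\xi \cdot a_{j,\sigma}$ is either $B^t$ or $(4d-3)B^t$, and so it lies in $[B^t, B^{t+1})$. These intervals are disjoint, and hence the anchors are silent. Also
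\[
\omega_\xi \cdot z_\xi = (d-1)(2d-1) - d(2d-2) = -(d-1) < 0,
\]
so under $\omega_\xi$ the set $Z_\xi$ is cheaper than every anchor.

\xhdr{Step 2: A vector favors at most one string}
We claim that if $\theta$ favors $\xi$, then $\xi_j \theta_{j,0} > 0$ for all $j \in [d]$. Suppose that $\xi_j \theta_{j,0} \le 0$ for some $j$, and let
\[
z' = z_\xi + \xi_j e_{j,0} = \sum_{i \in [d] \setminus \{j\}} (e_{0,0} - \xi_i e_{i,0}).
\]
Then $\theta \cdot z' \le \theta \cdot z_\xi$. For $t = t(i,\xi_i)$, a telescoping sum gives
\[
e_{0,0} - \xi_i e_{i,0} = B^{-t} a_{i,\xi_i} + \sum_{s=0}^{t-1} B^{-s-1} \big( -\ell_{0,s} + \xi_i \ell_{i,s} \big).
\]
This is a non-negative combination of anchor types, of total weight at most $3/(B-1)$. Summing over $i$ expresses $z'$ as such a combination of total weight at most $3(d-1)/(4d-1) < 1$. Since $0 \in O$, the vector $z'$ lies in the convex hull of $O$. Some $y \in O$ therefore has $\theta \cdot y \le \theta \cdot z' \le \theta \cdot z_\xi$, which proves the claim.

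The black-box bound now follows from Proposition~\ref{p:box}, with $\Xi = \{-1,1\}^d$ and $\alpha = 2^{-d}$.

\xhdr{Step 3: The explicit families}
Let $\F_\phi$ consist of the anchors and the sets $Z_\xi$ for which $\xi$ satisfies $\phi$. To minimize an explicit $c$, we first find a cheapest anchor of each type by sorting within blocks. By Proposition~\ref{p:pad} and Step 2, every exposed string is among $D+1$ strings that we can compute. We evaluate $\phi$ on each of them and return the cheapest solution found. This proves (a).

For (b), we run the supposed algorithm on $\phi$ for its polynomial time bound. We answer comparisons between anchors using their common order, and we reject sets outside $\F_\phi$, which are easy to recognize. If the algorithm mentions or outputs a special set of $\F_\phi$, we stop and read off a satisfying assignment. Suppose that $\phi$ has a satisfying assignment $\xi$. Until we stop, our answers are the correct ones for the hidden costs $\omega_\xi$. By Step 1 no anchor is optimal for these costs, so a successful run must produce a special set. We have therefore decided satisfiability, with one-sided error if the algorithm is randomized.
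\end{proof}

Neither ties nor negative costs are needed here. If we multiply the hidden costs by $2^n$ and add $2^{e-1}$ to the cost of element $e$, then all solutions have distinct costs, the order of the anchors is still independent of $\xi$, and $Z_\xi$ still beats them. If we replace each solution $x$ by $(x, \mathbf 1 - x)$, then all solutions have the same size, and adding a constant makes every cost positive. The theorem also applies when we may ask for the $\ell^{\rm th}$ ranked member of a set of $k$ solutions, as in \cite{kmu}, since $k^2$ comparisons simulate such a query.

\section{Approximate optimization}

In the construction above, the hidden solution wins by an exponentially small fraction of the range. We now show that a solution that wins by a noticeable margin cannot be hidden nearly as well. In running times, a call to the optimizer counts as one step.

\begin{theorem}
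\label{t:approx}
There is a deterministic black-box algorithm that, for every family $\F \subseteq \{0,1\}^n$ with $n \ge 2$, every hidden $w \in \R^n$, and every $\eps \in (0,1]$, finds an $\eps$-optimal solution using $\mathrm{poly}(n/\eps)$ comparisons and time
\[
\exp\big(O(\log^3 (n/\eps) \, \log^2 (2/\eps))\big).
\]
\end{theorem}

The algorithm keeps a sorted list of anchors. The hidden costs along the list form a monotone sequence, and such a sequence is an average of coarse step functions. We enumerate these step functions, fit an affine function to each, and pass the fitted functions to the optimizer. We arrange that the fitted functions are non-negative on the list. If one of them is noticeably negative on some solution, that solution becomes a new anchor. If none is, then averaging shows that nothing is much better than the first anchor. A potential function bounds the length of the list.

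\xhdr{Two tools}
A {\em barycentric spanner} of a compact set spanning $\R^r$ consists of $r$ of its points, such that every point of the set is a linear combination of them with coefficients in $[-2,2]$. Awerbuch and Kleinberg \cite{ak} show how to find one in polynomial time, given an oracle for linear optimization over the set.

Our second tool is the classical dyadic factorization of partial sums (cf.~\cite{kp}). Let $h = \lceil \log_2 N \rceil$, and pad a sequence $y \in \R^N$ with zeros to length $2^h$. Let $\bar y$ be its mean. For each dyadic interval $I$ of length at least two, let $y_I$ be half the difference between the means of $y$ on the right and left halves of $I$. We define a Euclidean norm by $\|y\|_H^2 = \bar y^2 + \sum_I y_I^2$. Since $y_i = \bar y + \sum_{I \ni i} \pm y_I$, we have
\begin{equation}
\label{e:sup}
|y_i| \le \sqrt{h+1}\, \|y\|_H .
\end{equation}
Suppose, on the other hand, that the padded sequence has $|y_i| \le \delta$ and total variation $\sum_i |y_{i+1} - y_i| \le v$. Then $|y_I| \le \delta$, and the $|y_I|$ for intervals of any one length sum to at most $v/2$. Therefore
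\begin{equation}
\label{e:var}
\|y\|_H^2 \le \delta^2 + h \delta v / 2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
We may assume that $\eps$ is a power of $1/2$, and we put $\eta = \eps/4$. Using the optimizer, we compute the affine hull of $\F$ \cite{gls} and retain a minimal set of coordinates that determines the others. We may thus assume that $\F$ is full-dimensional in $\R^n$, with $n \ge 1$. We compute a barycentric spanner of $\{(1,x) : x \in \F\}$, and its $n+1$ solutions form our initial list. They stay on the list, so for every affine function $g$ and every $x \in \F$,
\begin{equation}
\label{e:span}
|g(x)| \le 2(n+1) \max_i |g(x_i)| .
\end{equation}
Here $x_1, \ldots, x_N$ denotes the current list, which we keep sorted by hidden cost, cheapest first.

Let $R = w \cdot (x_N - x_1)$, which is at most the range of $\F$. If $R = 0$, then all solutions are optimal and we stop. Otherwise we define, for the analysis only,
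\[
f(x) = \eta + w \cdot (x - x_1)/R .
\]
The values $f(x_i)$ rise from $\eta$ to $1+\eta$.

For an affine function $g$, let $V(g) = \sum_i |g(x_{i+1}) - g(x_i)|$, so that $V(f) = 1$. This is the maximum of $\nabla g \cdot v$ over the set of vectors $v = \sum_i t_i (x_{i+1} - x_i)$ with all $|t_i| \le 1$. We compute a barycentric spanner $v_1, \ldots, v_n$ of that set and put $Q(g) = \sum_k (\nabla g \cdot v_k)^2$. Then
\begin{equation}
\label{e:Q}
Q(g) \le n V(g)^2 \qquad \text{and} \qquad V(g)^2 \le 4n\, Q(g).
\end{equation}

\xhdr{One round of the algorithm}
With $h = \lceil \log_2 N \rceil$ and $\Lambda = \log_2 (2/\eta)$, we set
\[
\delta = \frac{1}{12 h^2 \Lambda}, \qquad L = \frac{\Lambda}{\delta}, \qquad \lambda = \frac{\eta^2}{16 (n+1)^3 (h+1)} .
\]
The {\em grid} consists of the numbers $\eta(1+\delta)^k$, for integers $k \ge 0$, that are at most $1+\eta$. There are at most $L$ of them, because $\eta (1+\delta)^L \ge 2$. A {\em guess} is a pair of non-decreasing sequences $p, s \in \R^N$ in which each $p_i$ lies in the grid and $s_i \in \{p_i, (1+\delta) p_i\}$. There are at most $(N+1)^{2L}$ guesses.

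For each guess we compute the affine function $u$ that minimizes
\[
J(u) = \Big\| \Big( \frac{u(x_i) - s_i}{p_i} \Big)_{i \le N} \Big\|_H^2 + \lambda\, Q(u).
\]
This is a least-squares problem with a unique solution, and for fixed $p$ the solution depends linearly on $s$. We call the guess {\em valid} if $J(u) \le 1/(h+1)$. For a valid guess, (\ref{e:sup}) gives $|u(x_i) - s_i| \le p_i$. Together with (\ref{e:Q}), this yields
\begin{equation}
\label{e:valid}
0 \le u(x_i) \le 4 \ \text{ for all } i, \qquad V(u) \le 2\sqrt{n/\lambda}.
\end{equation}
For each valid guess, we use the optimizer to find a solution $z$ minimizing $u$. If $u(z) < -\eta$, then $z$ is not on the list, and we insert it and begin a new round. If this happens for no valid guess, we output $x_1$.

\xhdr{Correctness}
Consider the final round. Let $p_i$ be the largest grid value that is at most $f(x_i)$. Draw a single $\tau$ uniformly from $[0,1)$, and set $s_i = (1+\delta) p_i$ if $f(x_i) > (1+\tau\delta) p_i$, and $s_i = p_i$ otherwise. Since the list is sorted, $(p,s)$ is always a guess. Moreover $\E[s_i] = f(x_i)$.

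We claim that this guess is always valid. The sequence $y_i = (f(x_i) - s_i)/p_i$ is bounded by $\delta$ in absolute value. Its variation is at most $2\delta$ within each of the at most $L$ runs on which $p$ is constant, and it jumps by at most $2\delta$ after each run. By (\ref{e:var}),
\[
\|y\|_H^2 \le \delta^2 + 2hL\delta^2 \le 3hL\delta^2 = \frac{1}{4h}.
\]
Hence $J(u) \le J(f) \le 1/(4h) + \lambda n \le 1/(h+1)$, as claimed.

The algorithm stopped, so $u \ge -\eta$ on $\F$ for every $\tau$, and the same is true of $\bar u = \E[u]$. By linearity, $\bar u$ solves the least-squares problem in which $s_i$ is replaced by $f(x_i)$. In that problem $f$ has objective value $\lambda Q(f) \le \lambda n$. So (\ref{e:sup}) gives $|\bar u(x_i) - f(x_i)| \le 2\sqrt{(h+1)\lambda n}$, and by (\ref{e:span}),
\[
|\bar u(x) - f(x)| \le 4(n+1)\sqrt{(h+1) \lambda n} \le \eta \qquad \text{for all } x \in \F .
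\]
It follows that $f \ge -2\eta$ on $\F$. That is, $w \cdot x \ge w \cdot x_1 - 3\eta R$ for all $x \in \F$, and $x_1$ is $\eps$-optimal.

\xhdr{The number of anchors}
We use a potential modeled on Lewis's change of density \cite{lewis}. With $\|\cdot\|$ the usual Euclidean norm, let
\[
\Phi = \max_A \Big( \ln |\det A| - \sum_{i=1}^{N-1} \|A(x_{i+1} - x_i)\| \Big),
\]
where $A$ ranges over invertible $n \times n$ matrices. The maximum is attained because the differences $x_{i+1} - x_i$ span $\R^n$. They are integer vectors, so Hadamard's inequality applied to $n$ independent ones, together with $\ln t < t$, gives $\Phi \le 0$. Taking $A = I/(N\sqrt n)$ gives $\Phi \ge -n \ln (N \sqrt n) - 1$.

Suppose that a function $u$ causes us to insert $z$. By (\ref{e:span}) and (\ref{e:valid}), we have $|u(z)| \le 8(n+1)$. The variation of $u$ along the new list is therefore at most
\[
2\sqrt{n/\lambda} + 16(n+1) + 8 \le \beta, \qquad \text{where } \beta = 20 (n+1)^2 \sqrt{h+1}/\eta .
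\]
Let $A$ attain the potential of the new list, and let $b_i$ be the images under $A$ of its consecutive differences. The first-order condition for $A$ is $\sum_i b_i b_i^{\top}/\|b_i\| = I$, and taking traces gives $\sum_i \|b_i\| = n$. Writing $\nabla u = A^{\top} a$, we obtain
\[
\|a\|^2 = \sum_i \frac{(a \cdot b_i)^2}{\|b_i\|} \le \|a\| \sum_i |a \cdot b_i| \le \beta \|a\| .
\]
Since $u(z) < -\eta$ while $u \ge 0$ on the old list, the point $Az$ is at distance at least $\gamma = \eta/\beta$ from the convex hull of the images of the old list.

If $z$ is inserted between $x$ and $x'$, put $r = \|A(z-x)\|$, $r' = \|A(z-x')\|$ and $c = \|A(x-x')\|$. By Stewart's formula, the squared distance from $Az$ to the point dividing the segment from $Ax$ to $Ax'$ in the ratio $r : r'$ is $rr'(1 - c^2/(r+r')^2)$. As $c \le r + r' \le n$, we get
\[
\gamma^2 \le \frac{(r+r')^2 - c^2}{4} \le \frac n2 \,(r + r' - c).
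\]
So deleting $z$ shortens the image of the path by at least $2\gamma^2/n$. If $z$ is inserted at an end of the list, deleting it shortens the path by at least $\gamma \ge 2\gamma^2/n$. Using the same $A$ for the old list, we see that the insertion lowered $\Phi$ by at least $2\gamma^2/n$.

When the list has length $N$, each of the $N - n - 1$ insertions so far has thus lowered $\Phi$ by $\Omega(\eps^4/(n^5 \log N))$. The bounds on $\Phi$ give $N = O(n^6 \eps^{-4} \log^2 N)$, and so $N = \mathrm{poly}(n/\eps)$. Keeping the list sorted takes $O(N \log N)$ comparisons. Finally, $h = O(\log (n/\eps))$ and $L = 12h^2\Lambda^2$, and each of the $(N+1)^{2L}$ guesses in a round takes polynomial time. This gives the stated running time.
\end{proof}

Almost all of the running time is spent calling the optimizer on guesses. The person who answers the comparisons sees only polynomially many solutions.

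\section{Discarding}

An approximate solution can sometimes certify an exact fact. If the best solution with some feature is much worse than the optimum, then that feature can be ruled out. We cannot measure how much worse a solution is, but we can compare several features and discard the worst one. For families with a linear description, this is enough to reach the exact optimum.

\begin{theorem}
\label{t:discard}
Let $A$ and $b$ be given, and suppose that $P = \{x \in [0,1]^n : Ax = b\}$ is non-empty and has integral vertices. An optimal solution in $\F = P \cap \{0,1\}^n$ can be found using $\mathrm{poly}(n)$ comparisons, in time $\exp(O(\log^5 n))$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
We fix coordinates one at a time, maintaining a subfamily $\F'$ that contains an optimal solution. Each such subfamily is the vertex set of a face of $P$, so linear programming supplies its optimizer. Call a coordinate {\em free} if it takes both values on $\F'$. If no coordinate is free, we are done.

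Otherwise, for each free $i$ and each $\beta \in \{0,1\}$, we apply Theorem~\ref{t:approx} with $\eps = 1/(2n)$ to $\{x \in \F' : x_i = \beta\}$, obtaining a solution $y^{i,\beta}$. We find the most expensive of these solutions by comparisons. If it is $y^{i,\beta}$, we discard all solutions with $x_i = \beta$.

To see that this is safe, let $\rho$ be the range of $\F'$. If $\rho = 0$, then any choice is safe, so suppose that $\rho > 0$. Let $x^* \in \F'$ be optimal. By linear programming duality there are $\mu_j \ge 0$ with
\[
w \cdot (x - x^*) = \sum_{j \text{ free}} \mu_j \, |x_j - x^*_j| \qquad \text{for all } x \in \F' .
\]
Some free $j$ therefore has $\mu_j \ge \rho/n$, and every solution with $x_j \ne x^*_j$ costs at least $w \cdot x^* + \rho/n$. The most expensive $y^{i,\beta}$ costs at least this much. It is within $\rho/(2n)$ of the best solution with $x_i = \beta$, so no such solution is optimal. There are at most $n$ discards in all.
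\end{proof}

The theorem covers all totally unimodular programs of this form. By adding slack variables, it also covers any explicit system of inequalities whose polytope has $0/1$ vertices and $0/1$ slacks at those vertices. Stable sets in bipartite or chordal graphs and ideals of a partial order are examples.

\section{Limits of approximation}

The algorithm of Theorem~\ref{t:approx} guesses where the costs jump along its list, on each of logarithmically many scales. We now show that some guessing of this kind is unavoidable.

\begin{theorem}
\label{t:limit}
A randomized black-box algorithm that finds a $(1/n)$-optimal solution with probability $2/3$ in every family needs $n^{\Omega(\log n)}$ queries for infinitely many $n$.
\end{theorem}

The proof of Theorem~\ref{t:hard} hid one bit on each of many scales. A polynomial range leaves room for only $O(\log n)$ scales, so we now hide $\Omega(\log n)$ bits on each, in the position of a jump. The special solution looks for each jump at all dyadic resolutions. A bounded sequence can resemble a jump in this sense at very few positions.

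\begin{proof}
Let $h \ge 3$ and $M = 2^h$. For $y \in \R^M$ and $i \in [M]$, let $I_1 \supset \cdots \supset I_h$ be the dyadic intervals of lengths $M, M/2, \ldots, 2$ that contain $i$. Let $\gamma_l(y,i)$ be the mean of $y$ on the right half of $I_l$ minus its mean on the left half. Define $\psi_i$ by $\psi_i \cdot y = M \sum_l \gamma_l(y,i)$. This is an integer vector with $\|\psi_i\|_1 \le 2hM$.

We use $D = hM+1$ coordinates: one called $0$, and $h$ {\em rows} of $M$ coordinates $(j,i)$. A string is a tuple $\xi \in [M]^h$, which we encode with $d = h^2$ bits. Put $G = 12h^2M$ and $\Delta = 3G \cdot 4^{2h+1}$. The anchor types are $0$ and
\[
G \cdot 4^{2j} (e_0 + e_{j,i}), \qquad G \cdot 4^{2j+1} (3e_0 - e_{j,i}) \qquad (j \in [h],\ i \in [M]).
\]
The special type $z_\xi$ has $h^2M/8$ in coordinate $0$ and $-\psi_{\xi_j}$ in row $j$, so that $\|z_\xi\|_1 \le 3h^2M$. The hidden cost $\omega_\xi$ has $1$ in coordinate $0$ and $i/M + \mathbf 1[i > \xi_j]$ in coordinate $(j,i)$. After padding, $n = 2^{\Theta(h)}$.

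\xhdr{Step 1: The anchors are silent and ineligible}
Each row of $\omega_\xi$ is strictly increasing, with values in $(0,2]$. The anchor types with a given multiplier $G \cdot 4^t$ thus have values in $[G \cdot 4^t, 3G \cdot 4^t]$, in an order that does not depend on $\xi$. These intervals are disjoint, so the anchors are silent.

Let $y$ be the step $y_i = \mathbf 1[i > \xi_j]$. If $\xi_j$ is at position $k$ of an interval $I_l$ of length $m$, then $\gamma_l(y,\xi_j) = 2\min(k,m-k)/m$. This quantity lies in $[0,1]$ and has mean $1/2$ for uniform $\xi_j$. By Markov's inequality, its average over all $j$ and $l$ is at least $1/4$ for at least a third of all strings. Let $\Xi$ be the set of these strings. The increasing term $i/M$ only raises each $\gamma_l$, so for $\xi \in \Xi$,
\[
\omega_\xi \cdot z_\xi \le h^2M/8 - h^2M/4 < -1 .
\]
All anchor types have non-negative value, and the range of the family is at most $2\Delta \le n$. Hence $Z_\xi$ is its only $(1/n)$-optimal solution.

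\xhdr{Step 2: A vector favors few strings}
Suppose that $\theta$ favors some string, and let $T = \|\theta\|_\infty > 0$. If $\theta_0 < T/4$, then one of the numbers $\theta_0 + \theta_{j,i}$ and $3\theta_0 - \theta_{j,i}$ is at most $-T/4$ for some $(j,i)$. An anchor type then has value at most $-GT/4 = -3h^2MT \le \theta \cdot z_\xi$ for every $\xi$, a contradiction. After scaling, we may therefore assume that $\theta_0 = 1$ and $\|\theta\|_\infty \le 4$.

Let $\theta_j$ denote row $j$ of $\theta$, and put $s_{j,l} = \gamma_l(\theta_j,\xi_j)/2$. If $\theta$ favors $\xi$, then $\theta \cdot z_\xi < 0$, and so $\sum_{j,l} s_{j,l} > h^2/16$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{e:square}
\sum_{j,l} s_{j,l}^2 \ge h^2/256 .
\end{equation}

We bound the probability of (\ref{e:square}) for uniform $\xi \in [M]^h$ by a standard estimate for bounded martingales (cf.~\cite{burkholder}). Fix a row $j$. For $1 \le l \le h$, let $X_{l-1}$ be the mean of $\theta_j$ on $I_l$, and let $X_h = \theta_{j,\xi_j}$. Given $I_l$, the number $s_{j,l}$ is determined, and $X_l = X_{l-1} \pm s_{j,l}$ with equal probabilities. The function $g(x) = 32 - x^2$ takes values in $[16,32]$ on $[-4,4]$, and
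\[
\E[g(X_l) \mid I_l] = g(X_{l-1}) - s_{j,l}^2 \le g(X_{l-1})\, e^{-s_{j,l}^2/32}.
\]
Thus $g(X_l) \exp(\sum_{l' \le l} s_{j,l'}^2/32)$ is a supermartingale, and $\E[\exp(\sum_l s_{j,l}^2/32)] \le 2$. The rows are independent, so (\ref{e:square}) has probability at most $2^h e^{-h^2/8192}$.

We can now apply Proposition~\ref{p:box} with $\alpha = 3 \cdot 2^h e^{-h^2/8192}$ and $|\Xi| \ge 2^{h^2}/3$. It shows that $2^{\Omega(h^2)} = n^{\Omega(\log n)}$ queries are needed.
\end{proof}

\section{Discussion}

Comparisons between solutions carry enough information to optimize over any family, but an efficient optimizer does not always let us extract that information. There is no general polynomial-time reduction for exact optimization unless $\mathrm P = \mathrm{NP}$, and the black-box complexity of optimization to inverse-polynomial accuracy is quasi-polynomial.

Several questions remain. The most concrete is the exponent for approximation: at $\eps = 1/n$, our bounds on the logarithm of the running time are $\Omega(\log^2 n)$ and $O(\log^5 n)$. We also do not know whether the exponent $1/4$ in Theorem~\ref{t:hard} can be raised to $1$.

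Our algorithm calls the optimizer on cost vectors with entries of both signs. It therefore does not apply to problems that are easy only for non-negative costs, such as minimum $s$--$t$ cut. Extending it would require the fitted functions to stay in the cone on which the optimizer works.

Finally, our hard families are designed for the purpose, and they say nothing against efficient algorithms for any particular classical problem. It would be interesting to know whether the programs of Theorem~\ref{t:discard} can be solved from comparisons in polynomial time. The discard rule reduces this question to approximation, and Theorem~\ref{t:limit} shows that an approximation algorithm of that speed would have to use the structure of the program.

\begin{thebibliography}{99}

\bibitem{ak}
B.~Awerbuch and R.~Kleinberg.
Online linear optimization and adaptive routing.
{\em Journal of Computer and System Sciences}, 74(1), 2008.

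\bibitem{barat}
R.~Barat, S.~Barman, N.~Das, and S.~Midigeshi.
Packing linear programs and fractional knapsack using comparison oracles.
arXiv:2607.19557, 2026.

\bibitem{burkholder}
D.~L. Burkholder.
Distribution function inequalities for martingales.
{\em Annals of Probability}, 1(1), 1973.

\bibitem{cohenaddad}
V.~Cohen-Addad et al.
Combinatorial optimization using comparison oracles.
arXiv preprint, 2025.

\bibitem{fox}
J.~Fox and D.~P. Woodruff.
Symmetric submodular minimization from comparisons.
arXiv:2610.10518, 2026.

\bibitem{gls}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
{\em Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{klm}
D.~M. Kane, S.~Lovett, and S.~Moran.
Near-optimal linear decision trees for $k$-SUM and related problems.
{\em Journal of the ACM}, 66(3), 2019.

\bibitem{klmz}
D.~M. Kane, S.~Lovett, S.~Moran, and J.~Zhang.
Active classification with comparison queries.
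In {\em FOCS}, 2017.

\bibitem{kmu}
J.~Kleinberg, S.~Mullainathan, and J.~Ugander.
Comparison-based choices.
In {\em EC}, 2017. arXiv:1705.05735.

\bibitem{kp}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski.
The main triangle projection in matrix spaces and its applications.
{\em Studia Mathematica}, 34, 1970.

\bibitem{lewis}
D.~R. Lewis.
Finite dimensional subspaces of $L_p$.
{\em Studia Mathematica}, 63, 1978.

\end{thebibliography}

\end{document}
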